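\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dg}{^\circ}

\title{Regular shrinkers with 3 closed regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the topological types of the regular shrinkers of the planar network flow with 3 closed regions. There are four, with 0, 1, 3 and 4 rays. Each contains exactly one symmetric shrinker, and the types with 0, 3 and 4 rays contain no other. The type with 1 ray also contains a shrinker without any symmetry.
\end{abstract}
\maketitle

\section{Introduction}

We call a connected embedded network of finitely many plane curves regular if the curves meet in threes at equal angles. A complete regular network without end points is a regular shrinker if each of its curves $\gamma$ solves
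\begin{equation}\label{eq:shr}
\bar k+\gamma^\perp=0,
\end{equation}
where $\bar k$ denotes the curvature vector. By Huisken's monotonicity formula, these networks model singularities of the motion by curvature; see \cite{MNPS}. Their unbounded curves are rays pointing away from the origin $O$. The bounded components of the complement are called closed regions.

Without triple junctions there are only the line and the circle, by Abresch and Langer \cite{AL}. Chen and Guo \cite{CG} found all regular shrinkers with 1 closed region. Baldi, Haus and Mantegazza \cite{BHM} ruled out the $\Theta$-shape, and Chang and Lue \cite{CL} proved that the Cisgeminate eye is the only regular shrinker with 2 closed regions. For 3 closed regions we know of no earlier classification. Ilmanen's numerical list in the appendix of \cite{MNPS} shows the Mercedes-Benz shrinkers with 0, 1 and 3 rays, and one further candidate that was excluded in \cite{CL}. Every shrinker in that list has an axis of symmetry.

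We prove the following two results. Shrinkers that differ by a rotation are identified, and symmetric means invariant under some isometry other than the identity.

\begin{thm}\label{thm:main}
In a regular shrinker with 3 closed regions, the three regions meet at exactly one triple junction, and the numbers of rays attached to them are
\[(0,0,0),\quad(0,0,1),\quad(1,1,1)\quad\text{or}\quad(2,1,1).\]
Each of these four types contains exactly one symmetric shrinker. The types with 0, 3 and 4 rays contain no other shrinker.
\end{thm}

\begin{thm}\label{thm:asym}
There is a regular shrinker with 3 closed regions and 1 ray that is not symmetric.
\end{thm}

The shrinker with 4 rays and the asymmetric shrinker appear to be new. The latter shows that the uniqueness found in \cite{CL} fails for 3 regions, even within one topological type. One thing is missing for a complete list: we do not determine the number of asymmetric shrinkers with 1 ray.

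Section 2 writes the change of polar angle along a solution of \eqref{eq:shr} as an average of elementary functions. This yields monotonicity properties and close numerical bounds. Section 3 determines the topology without the rays, using the radial comparison of \cite{CL}. Sections 4 and 5 locate the rays. Section 6 proves uniqueness and Section 7 proves existence. The numerical steps are finitely many evaluations of explicit functions. We give the data needed to repeat them; no interval arithmetic software was used.

\section{The phase of an Abresch-Langer curve}

We write $1\dg=\pi/180$. Let $(R,\theta)$ be polar coordinates and $\psi\in[0,90\dg]$ the unsigned angle between a curve and the radial direction. Along a solution of \eqref{eq:shr} the \emph{flux}
\[a=f\sin\psi,\qquad f=Re^{(1-R^2)/2}\le1,\]
is constant; it is the reciprocal of the energy in \cite{CL}. The tangent turns by $R^2d\theta$, and
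\begin{equation}\label{eq:ode}
|d\theta|=\tan\psi\,\frac{|dR|}R=\frac{|d\psi|}{|R^2-1|}.
\end{equation}
Flux $0$ gives radial lines. For $0<a<1$ the radius oscillates between \emph{pericenters} and \emph{apocenters}, at which $f=a$. By \cite{AL}, the change $T(a)$ of $\theta$ over a period is nondecreasing in $a$, with limits $\pi$ and $\sqrt2\pi<254.56\dg$.

The \emph{phase} $\ell\in[0,T/2]$ of a point is the change of $\theta$ from the nearest pericenter of the extended curve. On radial lines we put $\ell=90\dg$. A point is \emph{inner} if $R\le1$ and \emph{outer} otherwise. Let $\ell^-$ and $\ell^+$ be the inner and the outer phase with given $f$ and $\psi$. Put
\[\xi=-2\log f,\quad\mu_s=\sqrt{1-sf^2},\quad\chi_s=\arctan(\mu_s\tan\psi),\quad\mu=\mu_1,\quad\chi=\chi_1 .\]
The use of the Laplace transform below follows Rothe's treatment of the Lotka--Volterra period \cite{Ro}.

\begin{lem}\label{lem:rep}
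There are a probability measure $\nu$ on $[0,1]$, with $\nu(\{1\})=1/\sqrt2$ and mean $2/e$, and a function $0\le p\le\frac1{24}$ such that
\begin{gather*}
\ell^-=90\dg-\int\chi_s\,d\nu(s),\qquad
\ell^+-\ell^-=\sqrt2\Big(\chi-\int_0^\xi\chi_{e^r}\,p(r)\,dr\Big),\\
T(f)=\sqrt2\pi\Big(1-\int_0^\xi p\Big).
\end{gather*}
\end{lem}

\begin{proof}
Let $k(r)=r^{-2}-(2r\sinh\frac r2)^{-1}=\sum_{j\ge1}2(-1)^{j+1}/(r^2+4\pi^2j^2)$. Then $0<k\le\min(\frac1{24},r^{-2})$ and $k\ge\frac1{24}-\frac{7r^2}{5760}$. Denote Laplace transforms by a hat. Binet's formula and the duplication formula give
\[m_n:=\frac{\sqrt\pi\,n^ne^{-n}}{\Gamma(n+\frac12)}=\frac{e^{\hat k(n)}}{\sqrt2},\qquad\int_0^\infty k=\log\sqrt2 .\]
So the $m_n$ are the moments of the image $\nu$ of $2^{-1/2}\sum_{j\ge0}k^{*j}/j!$ under $s=e^{-r}$. For $R<1$, Lagrange inversion gives
\[\frac1{1-R^2}=\sum_{n\ge0}\frac{n^ne^{-n}}{n!}f^{2n}=\int\frac{d\nu(s)}{\mu_s}.\]
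At fixed flux we have $d\chi_s=d\psi/\mu_s$, and the first formula follows.

Let $g(\xi)$ be the sum of the inner and the outer value of $|R^2-1|^{-1}$, and let $g_0=1/\mu$. Then $\hat g(n)=2\int_0^\infty f^{2n}dR/R=e^n\Gamma(n)n^{-n}=\hat g_0(n)/m_n$. Hence $g=\sqrt2(g_0-p*g_0)$ with $p=\sum_{j\ge1}(-1)^{j+1}k^{*j}/j!$. Integration gives the second formula, and $\psi=90\dg$ gives the third. Since $T$ is monotone, $p\ge0$. Differentiating $1-\hat p=e^{-\hat k}$ gives $rp=rk-(rk)*p$, so $p\le k$.
\end{proof}

\begin{lem}\label{lem:phase}
\begin{enumerate}
\item We have $\ell^-=90\dg-\kappa\chi-(1-\kappa)\psi$ and $\ell^+=\ell^-+\tau\chi$, where $\frac1{\sqrt2}\le\kappa\le\frac2e$ and $\frac{T(f)}\pi\le\tau\le\sqrt2$. Thus $90\dg-\psi\le\ell^-\le90\dg$ and
\[90\dg-0.2929\psi+\sigma\chi\le\ell^+\le90\dg-0.2642\psi+0.6785\chi\le90\dg+0.415\psi .\]
Here $\sigma=\frac{T(f)}\pi-\frac1{\sqrt2}$ exceeds $0.29$ always, $0.64$ if $f\ge0.6$, and $0.68$ if $f\ge0.8$.
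\item At fixed $f$, $\chi$ is convex and $\ell^-$ is concave in $\psi$. At fixed $\psi$, both $\ell^-$ and $\ell^-+\ell^+$ increase with $f$.
\item $\ell^+\ge90\dg-0.2929\arcsin a+(\psi-\arcsin a)/(R^2-1)$. In particular $\ell^+>90\dg$ if $a>0$ and $f\le0.6$.
\item At fixed $\psi\le65\dg$ we have $\partial_a\ell^+<0$ for $a\ge0.72$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\chi_s$ is decreasing and concave in $s$, with $\chi_0=\psi$, and it is convex in $\psi$. Together with Lemma \ref{lem:rep} this gives (1) and (2); in $\ell^-+\ell^+$ the atom of $\nu$ cancels. For (3), apply (1) at $R=1$ and then \eqref{eq:ode}, and note that $\arcsin a\le f\psi$ and $(R^2-1)f<1.35$. For (4), \eqref{eq:ode} gives
\[\partial_a\ell^+=\frac{T'}2-\frac2a\int_\psi^{90\dg}\frac{R^2\,d\psi}{(R^2-1)^3},\]
where $T'\le21.22\dg/a$ and $R^2<2.63$.
\end{proof}

For $a\le a_*=\frac{\sqrt3}2$, let $D(a)$ and $A(a)$ be the inner and the outer phase at $\psi=60\dg$. In the notation of \cite{CL}, $2D=h_1$ and $2A=h_1+2h_2$. At these points $\chi$ equals $\omega(a)=\arccos\frac1{2\sqrt{1-a^2}}$. By \cite[Lemma 3.1]{BHM},
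\begin{equation}\label{eq:BHM}
T<180\dg+2D .
\end{equation}

\begin{lem}\label{lem:DAT}
\begin{enumerate}
\item We have
\begin{gather*}
72.42\dg-0.7072\omega\le D\le74.15\dg-0.7357\omega,\\
72.42\dg+\sigma\omega\le A\le74.15\dg+0.6785\omega,
\end{gather*}
and $A>90\dg$ on $(0,0.826]$. The sum $A+D$ increases and is at least $60\dg+T/3$.
\item $-2A'\ge h:=1.356|\omega'|-0.236\,\omega/a$, and $h$ increases.
\item $T(a)\ge254.5\dg+21.22\dg\log a$ and $T(a)\ge180\dg+68\dg\sqrt a$. For $a\ge0.1$, $68\dg$ can be replaced by $74\dg$.
\item $T(f)\le181.7\dg+166.4\dg/\xi+127.3\dg/\xi^2$, $T(0.3)<232\dg$ and $T(0.77)<249.1\dg$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{lem:phase}. For (2), differentiate the formula for $A-D$ in Lemma \ref{lem:rep}, and use $D'\le\frac2e|\omega'|$ and $\partial_\xi\chi_{e^r}=-\partial_r\chi_{e^r}$. The first bound in (3) comes from $p\le\frac1{24}$. It implies the others on $[0.1,1]$, by concavity in $\log a$. For $a\le0.1$ use Lemma \ref{lem:phase}(3) at the apocenter, where $(R^2-1)\sqrt a<2.1$. Finally, the alternating series for $p$ gives $T(f)\le\sqrt2\pi(1-K+K^2/2)$ with $K=\int_0^\xi k$, and the bounds on $k$ give (4).
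\end{proof}

\begin{rmk}\label{rmk:num}
A few values in Sections 6 and 7 need more precision. By the proof of Lemma \ref{lem:rep},
\[\ell^-=90\dg-\psi+\frac{\psi-\chi}{\sqrt2}+\sum_{n\ge1}\Big(m_n-\frac1{\sqrt2}\Big)\binom{2n}n4^{-n}\int_\psi^{90\dg}\Big(\frac a{\sin\alpha}\Big)^{2n}d\alpha .\]
The terms are elementary and positive, with ratios at most $f^2$. Then $T$ and $\ell^+$ are obtained from Lemma \ref{lem:rep}, or from \eqref{eq:ode}, by quadrature.
\end{rmk}

Now consider a triple junction other than $O$. Since the unit tangents sum to zero, the fluxes have the form $a$, $b$, $a+b$. The edges of flux $a$ and $b$ leave in the same direction of $\theta$, with $\psi_a+\psi_b=60\dg$. The \emph{lower branch}, of flux $a$, leaves inward, and the \emph{upper branch}, of flux $b$, leaves outward. The \emph{stem} has flux $a+b$ and $\psi\ge60\dg$. It leaves inward if $a>b$ and outward if $a<b$. We label phases by fluxes and attach to the junction $X$ the numbers
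\[S_X=\ell_a+\ell_b,\qquad C_X=\ell_a\pm\ell_{a+b}\quad(+\text{ if }a\ge b).\]
When the junction varies, the terms $d\psi/(1-R^2)$ in $dS_X$ and $dC_X$ cancel. So each phase may be differentiated with respect to its flux at fixed $\psi$.

For real $a,b$ put $f(a,b)^2=\frac43(a^2-ab+b^2)$. At the junction, $f=f(a,-b)=f(a,a+b)$. Where $f(a,b)\le1$, define
\[c(a,b)=\operatorname{arccot}\frac{1-2ab}{\sqrt{3-3f(a,b)^2}},\qquad C(a,b)=\int c(\sqrt s\,a,\sqrt s\,b)\,d\nu(s).\]
The addition formula for the tangent shows that at an inner junction
\[S_X=S(a,b):=180\dg-C(a,-b),\qquad C_X=C(a,a+b).\]
The function $C$ is symmetric and even. It satisfies $C(a,0)=90\dg-D(a)$, $C(a,a)=2D(a)$, $C(a,a+b)+C(b,a+b)=S(a,b)$, and
\begin{equation}\label{eq:dC}
\partial_aC=\frac{2b-a}{\sqrt3}\int\frac{s\,d\nu(s)}{(1-sa^2)\mu_s}=\kappa\,\partial_ac,\qquad\frac1{\sqrt2}\le\kappa\le\frac2e .
\end{equation}
So $D$ is increasing and convex, and $S$ increases in both variables. In particular $S_X\ge90\dg+D(b)\ge120\dg$ at every junction. For $0\le b\le a$, the function $C(a,b)$ increases in $b$, and as a function of $a$ it is largest at $a=2b$. Lemma \ref{lem:phase} gives
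\begin{equation}\label{eq:Cb}
\begin{aligned}
&C=60\dg+\kappa(c-60\dg)&&\text{if }a/2\le b\le a,\\
&14.99\dg+0.7357c\le C\le18.44\dg+0.7072c&&\text{if }0\le b\le a/2 .
\end{aligned}
\end{equation}
The last upper bound holds in both cases if $c\le90\dg$. With $c=c(a,-b)=\chi_a+\chi_b\ge2\arctan(\mu/\sqrt3)$ we also have
\begin{equation}\label{eq:Sb}
\begin{aligned}
162.42\dg-0.7072c&\le S_X\le164.15\dg-0.7357c&&(X\text{ inner}),\\
162.42\dg+\sigma c&\le S_X\le164.15\dg+0.6785c&&(X\text{ outer}).
\end{aligned}
\end{equation}
Numerical bounds given without comment come from these monotonicity properties, Lemmas \ref{lem:phase} and \ref{lem:DAT}, and \eqref{eq:Cb}--\eqref{eq:Sb}.

\begin{lem}\label{lem:corner}
Let $a,b\ge0$ and $f(a,-b)\le1$.
\begin{enumerate}
\item On $0\le y\le a$, the function $B(y;a,b)=180\dg-C(y,a)-C(y,-b)$ decreases for $y\le a-b$ and increases for $y\ge a-b$. Its values at $y=0$, $a-b$, $a$ are $D(a)+D(b)$, $C(a,b)$, $S(a,b)-2D(a)$.
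\item Let $J(a,b)=C(a+b,b)-C(a,-b)\ge0$ and $m=a+b/2$. Then $J\le84.4\dg mb(1+3.2b^2)$ if $b\le0.22$, and $J\ge71\dg mb$ if $a+b\le0.3$.
\item Let $a\ge b$ and $\Lambda=2a^2+3ab+2b^2$. Then
\[(\partial_a-\partial_b)S\ge\frac{(a-b)(\Lambda-1)}{\sqrt6(1-a^2)(1-b^2)\mu}-1\dg .\]
This is at least $-1\dg$ if $a+b\ge0.76$, and at least $-2\dg$ if $\Lambda\ge0.99$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:dC}, since $f(y,-b)-f(y,a)$ has the sign of $y+b-a$. For (2), write
\begin{equation}\label{eq:J}
J=\int\int_{1-2sb(a+b)}^{1+2sab}\frac{\sqrt3\mu_s}{3\mu_s^2+r^2}\,dr\,d\nu(s).
\end{equation}
The product of the two limits is at least $1-5b^2$. So the tangent of the inner integral is at most $2smb/\sqrt{1-5b^2}$. If $a+b\le0.3$, the integrand exceeds $0.423$. For (3), \eqref{eq:dC} gives
\[(\partial_a-\partial_b)S=\frac{a-b}{\sqrt3}\int\frac{s(s\Lambda-1)\,d\nu(s)}{(1-sa^2)(1-sb^2)\mu_s}.\]
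If $s\Lambda<1$, then $sf^2<\frac23$ and $\mu_s\ge1-\frac34sf^2$. Hence the integrand is at least $-s$. Now separate the atom of $\nu$.
\end{proof}

\begin{lem}\label{lem:tip}
Let $X$ have lower flux $a$ and upper flux $b>0$. If $a\le b$ and $S_X\ge2A(b)$, then $b>0.826$. If $b>0.826$, then $\psi_a<4.4\dg$, $a<0.076$, $\ell_a\le90\dg$ and $S_X\le A(b)+90\dg$.
\end{lem}

\begin{proof}
Let $a\le b\le0.826$. Then $A=A(b)>90\dg$, so we may assume that $X$ is outer. Compare the two curves between $R=1$ and $X$ by \eqref{eq:ode}. This gives
\[\ell_a\le90\dg+\tfrac ab(A-90\dg+0.2929\arcsin b)\le A+0.355a .\]
At the point that defines $A$ we have $b(R^2-1)<1.17$, and $\psi_a\ge a/(2b)$. So $A-\ell_b\ge b\psi_a/1.17\ge0.42a$. Hence $S_X<2A$, which is also clear for $a=0$. If $b>0.826$, then $\psi_b>55.69\dg$ and $\mu<0.301$, and Lemma \ref{lem:phase}(1) gives the rest.
\end{proof}

\section{The topology of a regular shrinker with 3 closed regions}

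By \cite[Lemma 3.1]{CL} and its proof, the closed regions fill a domain bounded by a radial graph $\Gamma_0$ around $O$. The rays start on $\Gamma_0$. The other junctions on $\Gamma_0$ cut it into \emph{arcs}, and the flux is constant on each arc.

The signed fluxes at each junction sum to zero. So there is a \emph{potential}, which is constant on each region, vanishes outside $\Gamma_0$, and increases by the flux when an edge is crossed towards $O$. At a junction the three potentials decrease from below the lower branch to above the upper branch.

The \emph{angle} of an arc or edge is its change of $\theta$. A segment through $O$ has angle $180\dg$. A \emph{peak} is an interior local maximum of $R$. It is an apocenter, an inner ray junction or an outer ray junction, and we give it the weight $T$, $2D$ or $2A$ respectively. There is a pericenter between any two peaks. An arc or edge from $X$ to $Y$ with total weight $w$ has angle
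\begin{equation}\label{eq:angle}
w\pm\ell(X)\pm\ell(Y),
\end{equation}
with $+$ at an end that it leaves inward. The first peak after an upper branch has weight at least $2A$, because $\psi$ decreases while $R$ increases to $1$.

We use the following comparison from \cite[Section 4]{CL} repeatedly. A point radially outside an apocenter of flux $a$, or radially inside a pericenter of flux $a$, has $f<a$. So every edge through it has flux less than $a$.

\begin{lem}\label{lem:crescent}
Let a region be bounded by an edge of flux $a$ and by an arc or edge of flux $b>0$, which are the lower and the upper branch at both ends $X,Y$. Then the upper side carries a ray and $b>0.826$.
\end{lem}

\begin{proof}
If the upper side has one peak, then $T(b)\ge S_X+S_Y\ge180\dg+2D(b)$, against \eqref{eq:BHM}. So it has a pericenter. Then $a<b$, the lower side has no apocenter, and $4A(b)\le w=S_X+S_Y$. Lemma \ref{lem:tip} gives $b>0.826$ and $w<2T(b)$.
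\end{proof}

Next let $F$ be a region of potential $z$ whose upper boundary is one arc. Assume that its lower boundary consists of an edge of flux $t=x+y$ and of one or two edges $ZP$ of flux $y$, called spokes. Here $Z$ has lower and upper fluxes $(x,y)$, and $P\in\Gamma_0$ has $(y,z)$.

\begin{lem}\label{lem:spoke}
If the arc of $F$ has a pericenter, then $t<z$. In all cases $R$ increases along each spoke from $Z$ to $P$. Consequently, $x<z$ if $P$ is inner, and $Z$ is inner if $x\le z$.
\end{lem}

\begin{proof}
Under a pericenter there is an inner point of the lower boundary with $f<z$. So $y<z$, and the spokes have no apocenter. The lowest point therefore lies on the edge of flux $t$, and $t<z$.

Otherwise the arc has one peak. A spoke with an apocenter would have $y>z$, and comparing angles would give
\[T(y)-\ell_y(Z)+\ell_y(P)\le T(z)-\ell_z(P)-30\dg .\]
Then $\ell_y(Z)\ge150\dg$, which is impossible. Finally, $f_P-f_Z$ has the sign of $z-x$.
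\end{proof}

\begin{thm}\label{thm:top}
A regular shrinker with 3 closed regions has exactly one junction inside $\Gamma_0$, and three edges join it to $\Gamma_0$.
\end{thm}

\begin{proof}
Deleting the rays and smoothing their junctions leaves a cubic plane graph with 4 vertices. Integrating \eqref{eq:shr} shows that a closed region with $n$ corners has area $(6-n)\pi/6$, so $n\le5$.

\emph{There is no bridge} (compare \cite[Theorem 3.2]{CL}). A bridge has the same region on both sides, so it is radial, and it accounts for 4 corners of that region. At a fifth corner the third edge is a bridge or a ray. For an innermost bridge the region therefore lies between a loop and a closed curve of constant flux. Both have angle $360\dg>T$, so both have a pericenter and the loop has an apocenter. Comparison shows that each flux is less than the other.

So the graph is $K_4$, as claimed, or a 4-cycle with two opposite edges doubled. The latter has two embeddings.

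\emph{Case 1: two disjoint chords cut regions $F_1,F_2$ off a middle region $F_0$.} If the potential of $F_1$ or $F_2$ is at least that of $F_0$, its closure contains $O$. So one of them has lower potential than $F_0$, and Lemma \ref{lem:crescent} shows that all three potentials exceed $0.826$. Hence $R^2<2.15$ on $\Gamma_0$, the chords have no apocenter, and $\psi<4.4\dg$ at their four ends. The arcs of $F_0$ have total angle at most $\sum|\ell-90\dg|$, the sum being over these ends. Therefore
\[2|F_0|=\oint R^2d\theta\le\sum\big(\ell-90\dg+\psi+2.15|\ell-90\dg|\big)\le2.31\sum\psi<60\dg .\]
This contradicts $|F_0|\ge\pi/6$.

\emph{Case 2: a 2-cell with vertices $Z,Z'$ is joined to $\Gamma_0$ by edges $ZP$ and $Z'P'$.} By Lemma \ref{lem:crescent} the 2-cell has strictly the largest potential, so it contains $O$. Write the potentials as $z\le y+z<x+y+z$. The 2-cell has edges of flux $x$ and $t=x+y$.

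Suppose $z<x$. By Lemma \ref{lem:spoke}, $P$ and $P'$ are outer and the arc of flux $z$ has no pericenter. An arc with outer ends and no pericenter stays in $R>1$, so its angle is less than $127.3\dg$. Thus the other arc has a pericenter, and $x<y+z$. The edge of flux $x$ then has no apocenter, so its angle is at most $2A(x)<230\dg$. This bounds the angle of the other arc, and the total is less than $360\dg$.

So $x\le z$, and $Z,Z'$ are inner. The edge of flux $x$ has no apocenter, so its angle is less than $180\dg$. The edge of flux $t$ and the arc of flux $z$ thus have angles above $180\dg$. By \eqref{eq:BHM} this arc has a pericenter, so $t<z$. Then the edge of flux $t$ has no apocenter, and its angle is at most $180\dg$, a contradiction.
\end{proof}

\section{The cells of lower potential}

From now on $F_1,F_2,F_3$ are the closed regions and $v\ge u\ge z>0$ are their potentials. Their arcs have total weights $w_1,w_2,w_3$. Put
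\[x=v-u,\qquad y=u-z,\qquad t=x+y .\]
Let $Z$ be the interior junction, and let $ZP,ZQ,ZW$ be the edges of flux $y,t,x$. The lower and upper fluxes are
\[Z:(x,y),\qquad P:(y,z),\qquad Q:(t,z),\qquad W:(x,u).\]
If $x=y=0$, then $Z=O$, and the formulas below hold with $\ell_x(Z)=\ell_y(Z)=60\dg$ and $\ell_t(Z)=0$.

\begin{prop}\label{prop:F3}
The point $Z$ is inner, $ZQ$ has no apocenter, and the arc of $F_3$ has one peak.
\end{prop}

\begin{proof}
If the arc has a pericenter, then $t<z$ by Lemma \ref{lem:spoke}. So $Z$ is inner and $ZQ$ has no apocenter. By \eqref{eq:angle},
\[4A(z)\le w_3=S_P+S_Q-C(y,t).\]
Lemma \ref{lem:tip} gives $t<0.076$ and $2A(z)\le90\dg+D(t)<121\dg$, which is false.

So the arc has one peak, and the angle of $ZQ$ is at most $T(z)-\ell_z(P)-\ell_z(Q)$. An apocenter on $ZQ$ would give $t>z$ and $T(z)/2\ge S_Q+\ell_z(P)\ge150\dg$. If $Z$ is outer, so is $P$. Moreover $ZQ$ then passes a pericenter, since $\psi\le60\dg$ at $Q$ and $\psi\ge60\dg$ at $Z$. This gives $T(z)\ge S_Q+2\cdot72\dg$, which is again impossible.
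\end{proof}

Whenever $x<u$, the edge $ZW$ has no apocenter and $v<1$. Then \eqref{eq:angle} gives
\begin{equation}\label{eq:cells}
w_1+C(x,t)+C_Q+C_W=360\dg,\qquad w_2+C_P=S_Z+S_W .
\end{equation}

\begin{prop}\label{prop:P}
The point $P$ is inner.
\end{prop}

\begin{proof}
Suppose that $P$ is outer.

\emph{Step 1: the arc of $F_2$ has a pericenter.} Otherwise its angle is at most
\[T(u)-A(u)-\frac{\psi_y(P)}{R_u^2-1}-\ell_u(W),\]
where $R_u$ is the apocenter radius for the flux $u$. Compare with $ZW$, using $S_Z+S_W\ge210\dg+D(u)$ and $A+D\ge60\dg+T/3$. We get
\[\tfrac23T(u)+\Big(0.415-\frac1{R_u^2-1}\Big)\psi_y(P)\ge180\dg .\]
This fails for $u\le0.3$ since $T<232\dg$, and for $u\ge0.3$ since $R_u^2<5.03$.

\emph{Step 2: $u>0.826$ and $z<0.035$.} By Step 1 we have $x<u$, and \eqref{eq:cells} gives
\begin{equation}\label{eq:ex}
\ell_y(P)+\ell_u(P)+2A(u)\le S_Z+S_W .
\end{equation}
Hence $3A(u)\le90\dg+S_W$. By Lemma \ref{lem:tip}, $u>0.826$, $x<0.076$ and $S_W\le A(u)+90\dg$. Then $S_Z\ge127.26\dg$, which forces $y>0.46>z$. So $\psi_y+\psi_u=120\dg$ at $P$, and \eqref{eq:ex} implies
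\[1.36\arctan(\sqrt3\mu_P)+1.47\arctan(\mu_Z/\sqrt3)\le36.9\dg .\]
As $\mu_P^2\ge\frac43yz$ and $\mu_Z^2\ge\frac43z(u+y)$, we obtain $z<0.035$.

\emph{Step 3: $x=0$.} Now $\mu_Q\le\mu_P<0.362$. Hence
\begin{gather*}
\ell_t(Q),\ell_v(Q),\ell_v(W)<99\dg,\qquad\ell_v(Q)>47\dg,\\
\ell_t(Z),\ell_v(W)>25\dg,\qquad85\dg<\ell_x(Z),\ell_x(W)\le90\dg .
\end{gather*}
Since $\ell_t(Q)\ge\ell_t(Z)$, \eqref{eq:cells} gives $w_1>0$ and $w_1-\ell_v(W)<143\dg$. An apocenter would make $w_1-\ell_v(W)>151\dg$. Two rays without an apocenter would make it at least $3D(v)>158\dg$. So the only peak is a ray, $W$ is inner, $v\le a_*$ and $w_1\le2A(v)$.

Let $\Phi(a)=2A(a)+C_X$, where $X$ is the outer junction with fluxes $(a-z,z)$. By \eqref{eq:cells} and \eqref{eq:ex},
\[\Phi(v)+C(x,t)+C(v,x)\ge360\dg\ge\Phi(u)+C(y,-x)+C(u,-x).\]
So $\Phi(u)-\Phi(v)\le J(y,x)+J(u,x)\le150\dg x$. But $\Phi'\le-h<-170\dg$ by Lemmas \ref{lem:phase}(4) and \ref{lem:DAT}(2). Thus $x=0$, equality holds throughout, and $Q$ is outer.

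\emph{Step 4.} The edges $ZP$ and $ZQ$ now have the same angle $\Theta$, and $\Theta+\ell_u(P)+2A(u)-D(u)=180\dg$. From this and from the region $F_3$ we get
\[\Theta+2(\ell_u(P)-D(u))\ge31.7\dg,\qquad\Theta\le\tfrac12T(z)-90\dg+17\dg z .\]
If $z\le0.007$, then \eqref{eq:ode} gives $\ell_u(P)-D(u)\le1.04\,\Theta$. So $\Theta>10.2\dg$, whereas Lemma \ref{lem:DAT}(4) gives $\Theta<10.1\dg$. If $0.007\le z<0.035$, that lemma gives $\Theta<126\dg\sqrt z$. On $ZP$ we have $\sin\chi=y\mu/(f\sqrt{1-y^2})\ge1.29\mu$. By Lemma \ref{lem:rep} and the lower bounds for $\mu_P,\mu_Z$,
\[\Theta\ge0.68\chi(P)+0.707\chi(Z)>128\dg\sqrt z .\]
Both cases are contradictory.
\end{proof}

By Lemma \ref{lem:spoke} we now have $x<z$. Hence $t<u$ and $f_Z<f_P\le f_Q\le f_W$, and \eqref{eq:cells} holds. The equations of $F_2$ and $F_3$ become
\begin{equation}\label{eq:23}
w_2=B(y;u,x)+S_W,\qquad w_3=B(y;t,z)+S_Q .
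\end{equation}
By Lemma \ref{lem:corner}(1) and $x<z$,
\begin{equation}\label{eq:B}
\begin{gathered}
C(u,x)\le B(y;u,x)\le\min\{C(u,z),\,D(u)+D(x)\},\\
B(y;u,x)\le S(u,x)-2D(x),\qquad B(y;t,z)\le S(z,t)-2D(t).
\end{gathered}
\end{equation}
Also $f(t,-x)\le1$ gives $xt\le\frac14$. So $\cos c(x,t)\ge(\frac12-xt)/(1-xt)\ge\frac13$, and
\begin{equation}\label{eq:68}
C(x,t)<68.4\dg .
\end{equation}

\begin{thm}\label{thm:single}
For each of $F_2$ and $F_3$, the arc either has no ray and weight $T$, or has one ray and weight $2A$.
\end{thm}

\begin{proof}
It remains to exclude two peaks for $F_2$. They would give $2A(u)+2D(u)\le D(u)+D(x)+S_W$. By Lemma \ref{lem:tip}, $u>0.826$ and $A(u)+D(u)<121\dg$. This contradicts $A+D\ge60\dg+T/3$.
\end{proof}

\section{The number of rays}

By \eqref{eq:dC}, $C(x,r)+C(v,r)$ increases for $x\le r\le t$. So if $Q$ and $W$ are inner, \eqref{eq:cells} gives
\begin{equation}\label{eq:w1}
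w_1\le300\dg-2C(v,x).
\end{equation}

\begin{lem}\label{lem:noray}
Suppose that $F_1$ has no ray. Then $Q$ is inner. If $W$ is also inner, then $w_1=T(v)$, $\mu_W\le0.122$ and $c(v,x)\le13.1\dg$.
\end{lem}

\begin{proof}
Suppose that $Q$ is outer. The least possible $w_1$ is $T(v)$ if $t<z$, and $0$ if $t\ge z$. For this value, Lemma \ref{lem:phase}(1) gives
\[w_1+C_Q\le273\dg-0.7071c(v,t),\qquad w_1+C_Q\le270.42\dg-0.6784c(v,t)\]
in the two cases. In the first we used $T(v)-\tau\chi\le\sqrt2(\pi-\chi)$. Since $\ell^+-\ell^-$ increases with the flux at fixed $f$, we have $C_W\le C(v,x)\le18.44\dg+0.7072c(v,x)$. Also $c(v,x)\le\min\{c(v,t),90\dg\}$. With \eqref{eq:68}, the first sum in \eqref{eq:cells} is less than $359.9\dg$. With any further apocenter it is at least
\[T(v)+\ell_t(Q)+C(x,t)+\ell_x(W)\ge T(v)+222\dg-D(t)>360\dg .\]
So $Q$ is inner.

Let $W$ be inner. Then $w_1\ne0$ by \eqref{eq:cells} and \eqref{eq:68}, and $w_1=T(v)$ by \eqref{eq:w1}. Put $a=a_*f_W\le v$. Concavity of $\ell^-$ gives $C(v,x)\ge90\dg-D(a)$. Hence
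\[D(a)\ge\tfrac12T(a)-60\dg\ge30\dg+34\dg\sqrt a .\]
As $D$ is convex, this forces $a>0.84$. Then $D(a)\ge65.4\dg$ and $C(v,x)\le24.6\dg$, which gives the two bounds.
\end{proof}

\begin{prop}\label{prop:noray}
If $F_1$ has no ray, then $F_2$ has no ray.
\end{prop}

\begin{proof}
Otherwise $2A(u)\ge C(u,x)+S_W$ by \eqref{eq:23} and \eqref{eq:B}. By \eqref{eq:dC}, $C(u,x)\ge90\dg-D(u)+(c(u,x)-\omega(u))/\sqrt2$. So
\begin{equation}\label{eq:SW}
S_W\le132.45\dg+1.3285\,\omega(u)-0.7071\,c(u,x),
\end{equation}
where $c(u,x)\ge\omega(u)$. In particular $S_W<170\dg$.

If $W$ is outer, \eqref{eq:Sb} now gives $\mu_W<0.2$, so $u>0.489$. For $u\le0.7$ this implies $x>0.243$ and $c(u,x)>61.5\dg$. In either case \eqref{eq:SW} gives $S_W<162.2\dg$, against \eqref{eq:Sb}.

If $W$ is inner, Lemma \ref{lem:noray} gives $u>0.49$ and bounds $x$ from below. It also bounds
\[\tan c(u,-x)=\frac{\sqrt3\mu_W}{1+2ux}=\frac{1-2vx}{1+2ux}\tan c(v,x).\]
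We obtain a contradiction on each interval:
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
$u$&$[.49,.6]$&$[.6,.7]$&$[.7,.76]$&$[.76,.8]$&$[.8,a_*]$\\\hline
$x\ge$&$.384$&$.259$&$.172$&$.108$&$0$\\\hline
$S_W<$, by \eqref{eq:SW}&$158.1\dg$&$156.5\dg$&$154.3\dg$&$152.7\dg$&$153.4\dg$\\\hline
$S_W>$, by \eqref{eq:Sb}&$158.6\dg$&$158.6\dg$&$155\dg$&$155\dg$&$153.9\dg$\\\hline
\end{tabular}
\end{center}
\end{proof}

Put $\phi(b,q)=C(b,0)-C(b,-q)=S(b,q)-D(b)-90\dg$. It increases in $b$, by \eqref{eq:dC}. If $Q$ is inner, then $w_3/2\le90\dg+\phi(t,z)$ by \eqref{eq:B}. Likewise $w_2/2\le90\dg+\phi(x,u)$ if $W$ is inner.

\begin{lem}\label{lem:T}
Let $q>0$ and $b+q\le a_*$. If $q\le0.1$, then $\phi(b,q)<34\dg\sqrt q$. If $T(q)/2\le90\dg+\phi(b,q)$, then $q>0.6$ and $b+q>0.852$.
\end{lem}

\begin{proof}
For $q\le0.6$ we may take $b=a_*-q$. Along $r\mapsto(b,-r)$, $0\le r\le0.25$, we have $|dc|\le\sqrt3|d\mu|$. Hence, for $q\le0.25$,
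\[\phi\le\frac2e\cdot\frac{\sqrt{3q}}{\sqrt{a_*+b}+\sqrt b}.\]
This is less than $34\dg\sqrt q$ for $q\le0.1$, and less than $37\dg\sqrt q$ for $q\le0.25$. Now apply Lemma \ref{lem:DAT}(3). For $0.25\le q\le0.6$ we have $c(b,-q)>30.9\dg$, so $90\dg+\phi<111.5\dg<T(q)/2$. For $q\ge0.6$ and $b+q=0.852$ we have $c(b,-q)\ge\omega(0.852)>17.2\dg$, so $90\dg+\phi<121.6\dg<T(q)/2$.
\end{proof}

\begin{prop}\label{prop:ray}
If $F_1$ has a ray, then $Q$ and $W$ are inner, and $F_2$ and $F_3$ each have a ray.
\end{prop}

\begin{proof}
We have $v\le a_*$. Suppose that the arc of $F_1$ leaves an outer end outward. Then it passes an apocenter before the first ray. If $\ell>72\dg$ is the phase of the lower branch at that end, \eqref{eq:cells} gives
\[360\dg\ge\tfrac12T(v)+2D(v)+\ell+(90\dg-D(t))+(90\dg-D(v)).\]
But $\ell\ge90\dg-9\dg v$, because that branch has flux at most $v/2$. This contradicts Lemma \ref{lem:DAT}(3). So $W$ is inner, and $Q$ is inner if $t<z$.

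Suppose that $Q$ is outer and $t\ge z$. Then
\begin{equation}\label{eq:Qout}
2D(v)+C_Q+C(x,t)+C(v,x)\le360\dg,
\end{equation}
so $C_Q\le180\dg$. Lemma \ref{lem:phase} gives first $f_Q>0.6$ and then $\mu_Q<0.3$. Since $\mu_Q^2=1-\frac43v^2+\frac43tz$, we get $v>0.826$, $z<0.1$ and $t>0.72$. Thus $C_Q\ge2A(v)$ by Lemma \ref{lem:phase}(4). Moreover $w_2\le C(u,z)+S_W<247\dg<T(u)$. So $w_2=2A(u)\ge C(u,x)+S(u,x)$. As $A+D$ increases and $C(v,x)\ge C(u,-x)$, \eqref{eq:Qout} gives
\[360\dg\ge180\dg+C(u,x)+2D(u)+C(x,t)\ge360\dg+D(u)-D(t).\]
This contradicts $t<u$. So $Q$ is inner.

Now suppose that $F_2$ or $F_3$ has no ray. By Lemma \ref{lem:T}, $v>0.852$ and $u>0.6$. If $F_3$ has no ray, then $z>0.6$. If $F_2$ has none, then $C(u,z)\ge T(u)-S_W>79.5\dg$, so $z>0.54$. In both cases $x<0.267$ and $t<0.327$. Since $D(v)>60\dg$, \eqref{eq:w1} gives $w_1\le120\dg+2D(v)<4D(v)$. So the arc of $F_1$ has one peak, and $w_1\le2A(v)<171.8\dg$. The first sum in \eqref{eq:cells} is then less than $171.8\dg+62.9\dg+63.4\dg+59\dg<360\dg$, a contradiction.
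\end{proof}

Since $F_1$ has at most 5 corners, it has at most 2 rays. Theorems \ref{thm:top} and \ref{thm:single} and Propositions \ref{prop:noray} and \ref{prop:ray} thus leave only the four types of Theorem \ref{thm:main}, with the regions in the order $F_1,F_2,F_3$.

\section{Uniqueness}

We know that $Z$, $P$ and $Q$ are inner. Subtracting the equations \eqref{eq:23} gives
\begin{equation}\label{eq:diff1}
w_3-w_2+S_W-S_Q+J(x,y)=J(z,y).
\end{equation}
If $y=0$ and $W$ is inner, \eqref{eq:cells} gives
\begin{equation}\label{eq:diff2}
w_2-w_1=2J(u,x)+3(D(x)-30\dg)-\phi(u,x).
\end{equation}
By \eqref{eq:dC}, $\phi(u,x)\ge2ux/\sqrt{6-8u^2}$, and $3(D(x)-30\dg)\le40\dg x^2$ for $x\le0.21$.

\begin{prop}\label{prop:u0}
There is at most one shrinker with 3 closed regions and no ray. It has $x=y=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:T}, $v>0.852$, so $\mu_Q^2<\frac13$. At fixed $a+b=v$, the angle $c(a,-b)$ therefore increases with $ab$. As $tz\ge ux$, \eqref{eq:Sb} gives $S_Q+S_W\le328.3\dg$. Adding the equations \eqref{eq:23}, we get
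\[T(u)+T(z)\le328.3\dg+C(u,z)+C(x,t).\]
This fails in each row of the following table. We use $u>t>0.852-z$, the bound $C(x,t)\le C(z,t)$ in the first three rows, $C(x,t)\le2D(t)$ and $f_Q\le1$ in the last two, and \eqref{eq:68} in the others.
\begin{center}\small
\begin{tabular}{|c|c|c|c|}\hline
$z$&$u$&$T(u)+T(z)>$&$C(u,z)+C(x,t)<$\\\hline
$(0,.06]$&any&$429.5\dg$&$96.5\dg$\\
$[.06,.14]$&any&$443.9\dg$&$114.6\dg$\\
$[.14,.25]$&any&$456.4\dg$&$126.3\dg$\\
$[.25,.43]$&any&$468.7\dg$&$139\dg$\\
$[.43,.56]$&$\le.72$&$473.1\dg$&$143.5\dg$\\
$[.56,.72]$&$\le.72$&$484.3\dg$&$152.2\dg$\\
$[.43,.62]$&$\ge.72$&$484\dg$&$154.6\dg$\\
$[.62,.7]$&$\ge.72$&$491.8\dg$&$163.3\dg$\\
$[.7,.76]$&$\ge.72$&$494.4\dg$&$165.6\dg$\\
$[.76,.78]$&any&$497.3\dg$&$168.2\dg$\\\hline
\end{tabular}
\end{center}
So $z>0.78$ and $t<0.152$. From $S_Q\ge T(z)/2+D(t)$ we get $\mu_Q<0.165$. Lemma \ref{lem:corner}(3), with $\Lambda\ge\frac32f^2$, gives $S_W-S_Q\ge103\dg y$. But \eqref{eq:diff1} gives $S_W-S_Q\le T(u)-T(z)+J(z,y)\le101\dg y$. Hence $y=0$ and $S_W=S_Q$, so $W$ is inner.

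Now $D(u)=T(u)-D(x)-S_W>54.6\dg$, so $u>0.828$ and $x<0.072$. By Lemma \ref{lem:noray}, $\mu_W\le0.122$. Separating the atom in \eqref{eq:J} gives $J(u,x)\le43\dg x$. Then \eqref{eq:diff2} gives $130\dg x\le\phi(u,x)\le(26\dg+86\dg+3\dg)x$, so $x=0$. The remaining equation is $T(u)-2D(u)=120\dg$, and its left side decreases strictly for $u>0.78$.
\end{proof}

\begin{lem}\label{lem:z}
If $F_3$ has a ray and $v\le a_*$, then $z>0.44$.
\end{lem}

\begin{proof}
We have $A(z)\le90\dg+\phi(t,z)$. For $z\le0.03$, Lemma \ref{lem:phase}(3) gives $A(z)>90\dg+34\dg\sqrt z$, against Lemma \ref{lem:T}. In general, with $b=a_*-z$,
\[(A+D)(z)\le L(z):=90\dg+D(z)+\tfrac2e\big(\omega(b)-c(b,-z)\big).\]
With $r=z/b$, the ratio of the $z$-derivatives of $c(b,-z)$ and $\omega(b)$ is at most $\frac12(1-r)_+(1+\frac r2)\sqrt{2+r}<1$. So both sides increase with $z$. The following values (see Remark \ref{rmk:num}) exclude each interval between consecutive columns.
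\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$z$&.03&.07&.13&.21&.29&.36&.41&.44\\\hline
$A+D>$&$128.9\dg$&$131.6\dg$&$134.3\dg$&$136.8\dg$&$138.7\dg$&$140\dg$&$140.9\dg$&\\\hline
$L<$&&$128.4\dg$&$131.3\dg$&$134.1\dg$&$136.5\dg$&$138.4\dg$&$139.9\dg$&$140.7\dg$\\\hline
\end{tabular}
\end{center}
\end{proof}

\begin{prop}\label{prop:u34}
There is at most one shrinker with 3 closed regions and 3 rays, and at most one with 4 rays. Both have $y=0$.
\end{prop}

\begin{proof}
Put
\[\Psi(q,r,v)=360\dg-2A(q)-C(q,q-r)-C(q,q-v)-C(q-r,q-v).\]
The equations \eqref{eq:23} read $\Psi(z,u,v)=\Psi(u,z,v)=0$. By Lemma \ref{lem:corner}(1) and \eqref{eq:dC}, $\Psi$ increases in $r$ as long as $v-r\le q$, and it increases in $v$. For $q\ge0.44$ and $\max(q,0.76)\le r\le v$, Lemma \ref{lem:corner}(3) gives $\partial_q\Psi\ge h(q)-2\dg$. We have $h(0.44)>-2\dg$, $h(0.46)>2\dg$ and $h(0.5)>10\dg$. So $\Psi(z,r,v)\le\Psi(q,r,v)$ if $0.44\le z\le q$ and $q\ge0.55$. Similarly $\Psi(q,q,a_*)$ increases for $q\ge0.5$.

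\emph{Step 1: localization.} From $\Psi(u,z,u)\le0$ we get
\[180\dg+D(y)-C(u,y)\le2A(u)-D(u)\le74.15\dg+2.093\,\omega(u).\]
The left side decreases in $y$. Since $z>0.44$, this gives $u<0.81$. If $z>0.55$, it then gives $u<0.79$. By Remark \ref{rmk:num}, the values of $2A$ at $0.55$, $0.57$, $0.62$, $0.66$ exceed $215.9\dg$, $215.4\dg$, $213.4\dg$, $211.25\dg$. Hence $\Psi<0$ at
\begin{equation}\label{eq:pts}
(.55,.81,a_*),\quad(.57,.79,a_*),\quad(.62,.79,.8),\quad(.66,.66,a_*).
\end{equation}
In turn we obtain $z>0.55$, $u<0.79$, $z>0.57$, then $z>0.62$ or $v>0.8$, and finally $u>0.66$.

As $t<0.297$, \eqref{eq:cells} and \eqref{eq:w1} give $170\dg\le w_1\le120\dg+2D(v)$. So $w_1$ is $2A(v)$ or $4D(v)$, and in both cases $v>0.728$.

\emph{Step 2: $y=0$.} On $[0.57,a_*)$ we have $h(a)\ge330\dg a-160.5\dg$. Suppose $y>0$ and put $m=(u+z)/2$. Then \eqref{eq:diff1} and Lemma \ref{lem:corner} give
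\[330m-162.5+71(v-m)\le84.4m(1+3.2y^2).\]
Here $y\le0.22$. Moreover, either $v>0.8$ and $m\ge\max(0.615,\,0.57+\frac y2)$, or $v>0.728$ and $m\ge\max(0.64,\,0.62+\frac y2)$. The inequality fails in both cases.

\emph{Step 3: $w_1=2A(v)$.} On $[0.66,a_*)$ we have $h(a)\ge63\dg+520\dg(a-0.66)$. Suppose $x>0$ and put $m=(u+v)/2$. Then \eqref{eq:diff2} gives
\[63+520(m-0.66)\le168.8m(1+3.2x^2)+40x-47 .\]
This fails, as $x<0.207$ and $m\ge\max(0.694,\,0.66+\frac x2)$. So $x=0$ and $A(u)-D(u)=60\dg$. The left side is strictly decreasing for $u\ge0.5$.

\emph{Step 4: $w_1=4D(v)$.} The equations are
\begin{equation}\label{eq:four}
\Psi(u,u,v)=0,\qquad4D(v)+2D(x)+2C(v,x)=360\dg .
\end{equation}
In our range $\Psi(u,u,v)$ increases strictly in $u$ and $v$. So of two solutions, the one with larger $v$ has larger $x$. By \eqref{eq:dC}, the second expression increases strictly in $v$ and $x$. Hence the solution is unique.
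\end{proof}

\begin{prop}\label{prop:u1}
There is at most one symmetric shrinker with 3 closed regions and 1 ray.
\end{prop}

\begin{proof}
A symmetry fixes $O$ and preserves the potential. If it preserves each region, it fixes $P,Q,W$ and is the identity. So it exchanges $F_1$ and $F_2$, and $x=0$. By Lemma \ref{lem:z}, $z>0.44$.

Suppose that $W$ is inner. Lemma \ref{lem:noray} gives $u>0.859$, and \eqref{eq:cells} gives $y<0.1$. Then $z>0.75$, so $A(z)-D(z)<58\dg$. This contradicts $A(z)=S(z,y)-D(y)\ge D(z)+60\dg$.

So $W$ is outer, and the equations are $G_1=G_2=0$, where $y=u-z$ and
\begin{align*}
G_1(u,z)&=S(z,y)-D(y)-A(z),\\
G_2(u,z)&=T(u)-A(u)-D(y)+C(u,y)-180\dg .
\end{align*}
By \eqref{eq:dC}, $G_1$ increases in $u$ and $G_2$ decreases in $z$. For $z\ge0.44$, \eqref{eq:dC} and Lemma \ref{lem:DAT}(2) give
\[\partial_uG_2\ge\Big(\frac{2z}{\sqrt6}-0.116\Big)\frac1{\mu_P}-0.118\frac{\omega(u)}u>0,\]
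since $\mu_P^2\le1-u^2$. Our bounds also give
\begin{equation}\label{eq:G}
G_2(0.77,0.57)<0,\qquad G_1(0.77,z)<0\quad\text{for }0.385\le z\le0.57 .
\end{equation}
For the latter, use $S<135.7\dg$, $D>30.4\dg$ and $A>105.4\dg$. So every solution has $u>0.77$. In that range $\partial_zG_1\ge h(z)/2-1\dg+D'(y)>0$. Thus $z$ decreases with $u$ along $G_1=0$ and increases with $u$ along $G_2=0$.
\end{proof}

\section{Existence}

Each solution below has $t<z$ and gives every edge positive length. Such a solution of \eqref{eq:cells} and \eqref{eq:23} defines a closed-up network with angles of $120\dg$. Let us check that it is embedded.

The curves $\Gamma_0$ and $\partial F_1$ are simple, because $\theta$ is monotone on them. Follow the two sides of $F_2$ from $Z$ to $W$, and those of $F_3$ from $P$ to $Q$. On the lower side $R$ first decreases and then increases, and on the upper side it does the opposite. So the two sides could only meet where both are rising, at a radius above the initial one. This point is not on the upper edge $ZP$ of $F_2$: that edge has angle less than $60\dg$, while $ZW$ needs at least $60\dg$ to regain its initial radius. So the upper side has the larger flux there. By \eqref{eq:ode} it then needs a larger angle to reach the final radius, which is impossible. Hence the three boundaries are simple. The discs they bound fit together locally, so they tile the inside of $\Gamma_0$.

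\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to find a symmetric shrinker of each type.

For 0 and 3 rays take $x=y=0$ and $W$ inner. The function $T-2D-120\dg$ changes sign on $[0.8,a_*]$, and $A-D-60\dg$ changes sign on $[0.5,a_*]$.

For 4 rays consider \eqref{eq:four} on $(u,v)\in[0.66,0.76]\times[0.77,0.852]$. At $u=0.66$ we have $\Psi<0$ by \eqref{eq:pts}. At $u=0.76$ we have $\Psi\ge120\dg-2(A-D)(u)>0$. The second expression in \eqref{eq:four} is less than $356\dg$ at $v=0.77$. It is at least $240\dg+2D(v)>360\dg$ at $v=0.852$. The Poincar\'e--Miranda theorem gives a solution.

For 1 ray let $u\in[0.77,a_*]$. Then $G_2(u,u)\le\frac23T(u)-180\dg<0$ and $G_2(u,u/2)>2\dg$. So $G_2=0$ defines a continuous function $z(u)\in(u/2,u)$. By \eqref{eq:G}, $G_1(u,z(u))<0$ at $u=0.77$. Since $G_2(a_*,a_*-0.2)>0$, we have $y<0.2$ at $u=a_*$. There $G_1>141.2\dg-30.6\dg-106.7\dg>0$, so $G_1$ vanishes in between.
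\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Take $W$ outer, $w_1=T(v)$, $w_2=T(u)$ and $w_3=2A(z)$. Let $\Theta_a$ be the angle \eqref{eq:angle} of the edge or arc of flux $a\in\{x,y,t,z,u,v\}$. We need a zero of
\[E(v,u,z)=(\Theta_x+\Theta_t+\Theta_v-360\dg,\ \Theta_y+\Theta_u-\Theta_x,\ \Theta_z-\Theta_y-\Theta_t).\]
Let $\lambda_a$ be the derivative of $\Theta_a$ with respect to $a$, with $\psi$ fixed at both ends. As noted in Section 2, the variations of $\psi$ cancel at each junction. So
\[dE=\sum_a\lambda_a\,\nabla a\otimes\nabla a .\]
The $\lambda_a$ are explicit. By Lemma \ref{lem:rep},
\begin{align*}
\partial_a\ell^-&=f\cos\psi\int\frac{s\,d\nu}{(1-sa^2)\mu_s},\\
\partial_a(\ell^+-\ell^-)&=-\frac{\sqrt2f\cos\psi}{(1-a^2)\mu}-\frac{2\sqrt2}a\int_0^\xi p\,\partial_r\chi_{e^r}\,dr .
\end{align*}
At $q_0=(0.93745,\,0.61815,\,0.5558)$, Remark \ref{rmk:num} gives the following values in degrees. The phases, weights and angles have errors below $0.002\dg$.
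\begin{center}\small
\begin{tabular}{|c|c|l|l|c|c|c|}\hline
&flux&\multicolumn{2}{c|}{phases at the ends}&weight&$\Theta_a$&$\lambda_a$\\\hline
$x$&$.3193$&$Z$: $40.660$&$W$: $88.871$&&$129.531$&$-116.2$\\
$y$&$.06235$&$Z$: $81.798$&$P$: $85.772$&&$3.973$&$20.2$\\
$t$&$.38165$&$Z$: $22.589$&$Q$: $77.405$&&$99.994$&$133.0$\\
$z$&$.5558$&$P$: $41.633$&$Q$: $70.208$&$215.809$&$103.968$&$-194.5$\\
$u$&$.61815$&$P$: $30.172$&$W$: $88.817$&$244.546$&$125.557$&$158.7$\\
$v$&$.93745$&$Q$: $14.548$&$W$: $108.166$&$253.190$&$130.476$&$103.1$\\\hline
\end{tabular}
\end{center}
From here on we measure $E$ in degrees and use the maximum norm. Then $|E(q_0)|<0.008$. The tabulated $\lambda_a$ give the approximate differential
\[M=\begin{pmatrix}119.9&116.2&-133.0\\116.2&62.7&-20.2\\-133.0&-20.2&-41.3\end{pmatrix}.\]
For $a=x,y,t,z,u,v$, the linear forms $\eta\mapsto\nabla a\cdot M^{-1}\eta$ have norms below
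\[0.21,\quad0.07,\quad0.15,\quad0.09,\quad0.16,\quad0.06 .\]
Let $\Pi=\{q_0+M^{-1}\eta:|\eta|\le0.02\}$. Differentiating the formulas above once more shows that on $\Pi$ the functions $\lambda_a$ have Lipschitz constants below $50$ in $\eta$, except for $\lambda_t$, whose constant is below $80$. So they differ from the tabulated values by less than $1.2$, and $\lambda_t$ by less than $1.8$. Summing over the three edges of each region gives $\|dE\,M^{-1}-I\|<0.6$ on $\Pi$.

Therefore $\eta\mapsto\eta-E(q_0+M^{-1}\eta)$ is a contraction of the cube $|\eta|\le0.02$ into itself. Its fixed point gives a zero of $E$ with $t<z$ and $v>u>z$, hence a regular shrinker with 1 ray. Since $x>0$, the first paragraph of the proof of Proposition \ref{prop:u1} shows that it has no symmetry.
\end{proof}

\end{document}
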